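\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hscale=0.7,vscale=0.82]{geometry}
\usepackage[unicode]{hyperref}

\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\op{Ad}}
\newcommand{\ad}{\op{ad}}
\newcommand{\Aut}{\op{Aut}}
\newcommand{\supp}{\op{supp}}
\newcommand{\im}{\op{im}}
\newcommand{\Homct}{\op{Hom}_{\op{ct}}}
\newcommand{\se}{\subseteq}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

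\begin{document}

\title{Universal Topological Central Extensions of Gauge Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 We prove that the connected group of compactly supported sections of a
 finite-dimensional Lie group bundle has a universal central extension exactly
 when the Lie algebra of the fibre is perfect. This extension is a Lie group
 with an explicit Lie algebra, and it is universal among all central extensions
 of Hausdorff topological groups.
\end{abstract}

\section{Setting and Results}

Throughout, $M$ is a connected, second countable manifold without boundary, and
$\cK\to M$ is a smooth, locally trivial bundle of finite-dimensional Lie groups
with typical fibre $K$. We write $\fK=L(\cK)$ and $\fk=L(K)$, and put
\[
 \fg:=\Gamma_c(\fK),\qquad G:=\Gamma_c(\cK)_0 .
\]
Spaces of compactly supported sections carry the LF-topology, and $G$ is a
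locally convex Lie group for which the pointwise exponential
$\xi\mapsto e^{\xi}$ is a chart at the identity.

We begin with a cocycle on $\fg$. Let $B(\fk):=S^2\fk/\fk\cdot S^2\fk$, and let
$\kappa\colon\fk\times\fk\to B(\fk)$ be the universal invariant symmetric form.
Consider the linear maps
\[
 \partial_2(x\wedge y)=[x,y],\qquad
 \partial_3(x\wedge y\wedge z)=\sum_{\rm cyc}[x,y]\wedge z,\qquad
 C(x\wedge y\wedge z)=\kappa([x,y],z),
\]
and the spaces $H_2(\fk):=\ker\partial_2/\im\partial_3$ and
$W(\fk):=C(\ker\partial_3)\se B(\fk)$. These constructions apply fibrewise to
$\fK$. Choose a connection $\nabla$ on $\fK$ that acts by derivations of the
bracket. It induces a connection on $B(\fK)$, not necessarily flat, which
preserves $W(\fK)$. Choose also complements for the subbundles
$\im\partial_3\se\ker\partial_2\se\Lambda^2\fK$. Let
$\op{pr}\colon\Lambda^2\fK\to H_2(\fK)$ be the resulting projection, and let
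$\tau\colon\Lambda^2\fK\to\Lambda^3\fK$ be a bundle map such that
$\partial_3\tau$ is the projection onto $\im\partial_3$. We set
\[
 \fz:=\frac{\Omega^1_c(M,B(\fK))}{\nabla\,\Gamma_c(W(\fK))}
 \oplus\Gamma_c(H_2(\fK))
\]
and define $\omega\colon\fg\times\fg\to\fz$ by
\begin{equation}\label{eq:omega}
 \omega(\xi,\eta):=\Big(\tfrac12\big[\kappa(\xi,\nabla\eta)
 -\kappa(\eta,\nabla\xi)+\nabla C\tau(\xi\wedge\eta)\big],\
 \op{pr}(\xi\wedge\eta)\Big).
\end{equation}
If $\fk$ is semi-simple, then $H_2(\fk)=0$. Moreover $W(\fk)=B(\fk)$, because
$C$ maps the invariant $3$-chains, which are cycles, onto $B(\fk)$. In that
case \eqref{eq:omega} is the cocycle $[\kappa(\xi,\nabla\eta)]$ of
\cite{NWo09,JW13}.

\begin{proposition}\label{prop:algebra}
 If $\fk$ is perfect, then $\fz$ is Hausdorff and complete, and $\omega$ is a
 continuous cocycle. Every continuous $2$-cocycle $\psi$ on $\fg$ with values
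 in a Hausdorff topological vector space $X$ (a trivial module) has the form
 \begin{equation}\label{eq:factor}
  \psi(\xi,\eta)=\varphi(\omega(\xi,\eta))+\ell([\xi,\eta])
 \end{equation}
 for unique continuous linear maps $\varphi\colon\fz\to X$ and
 $\ell\colon\fg\to X$. Thus $H^2_{\op{ct}}(\fg,X)\cong\Homct(\fz,X)$. The Lie
 algebra $\wh\fg:=\fz\oplus_\omega\fg$ is perfect, and it is universal among
 the central extensions of $\fg$ that have a continuous linear section.
\end{proposition}

We turn to groups. A \emph{topological central extension} $A\to E\to G$ is a
continuous, open, surjective homomorphism from a Hausdorff topological group
$E$ to $G$ whose kernel $A$ is central. Nothing further is required of $A$, and
local sections are not assumed to exist. We speak of a \emph{central extension
of Lie groups} if $A$ and $E$ are locally convex Lie groups and $E\to G$ is a
smooth principal bundle. Let $\Pi_\omega\se\fz$ be the period group of
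$\omega$, i.e.\ the group of integrals of the associated left invariant
$2$-form over smooth $2$-spheres in $G$.

\begin{theorem}\label{thm:main}
 If $\fk$ is perfect, then $\Pi_\omega$ is discrete and $\wh\fg$ integrates to
 a central extension of Lie groups
 \begin{equation}\label{eq:extension}
  Z\to\wh G\to G,\qquad Z\cong(\fz/\Pi_\omega)\times\pi_1(G),
 \end{equation}
 with $\wh G$ connected and simply connected. For every topological central
 extension $A\to E\to G$ there is a unique homomorphism
 $\phi\colon\wh G\to E$ over $G$. It is continuous, and it is smooth if $E$ is
 a central extension of Lie groups.

 If $\fk$ is not perfect, then $G$ has no universal central extension, either
 among topological groups or among Lie groups.
\end{theorem}

We record two consequences for perfect $\fk$, and a limitation.
\begin{itemize}
 \item Every topological central extension has continuous local sections, and
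       is the push-forward $(\wh G\times A)/Z$ along $\phi|_Z$. The extensions
       by a Hausdorff abelian group $A$ are therefore classified by the
       continuous homomorphisms $Z\to A$. If $A$ is a finite-dimensional Lie
       group, these are smooth, so $E$ is automatically a Lie group.
 \item Pulling back $U(\mathcal H)\to PU(\mathcal H)$, with the strong
       topology, shows that every continuous projective unitary representation
       of $G$ lifts to a unique continuous unitary representation of $\wh G$.
       This is a version of Bargmann's theorem \cite{Ba54} for gauge groups. In
       contrast to the general theory of \cite{JN19}, no smooth rays are assumed.
 \item Neither the Hausdorff property nor openness can be dropped. If $M$ is a
       point and $K=\op{SL}_5(\mathbb C)$, then $\wh G=G$, but the Steinberg
       group is a non-split abstract central extension \cite{Mi71}. One can give
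       it the topology pulled back from $G$, or the discrete topology.
\end{itemize}

Theorem \ref{thm:main} strengthens the main theorem of Janssens and Wockel
\cite{JW13}. There $M$ is compact, $\fk$ is semi-simple, $\pi_0(K)$ is finitely
generated, $B(\fK)$ has finite holonomy, and $E$ is a central extension of Lie
groups with $L(A)$ Mackey complete. Trivial bundles had been treated in
\cite{MN03,Ne04}, and Eyni \cite{Ey14} carried the result of \cite{JW13} over
to non-compact manifolds. These universality results concern semi-simple fibres
and extensions of Lie groups. Proposition \ref{prop:algebra} for semi-simple
fibres is due to \cite{JW13}. Its algebraic counterpart for current algebras
with arbitrary fibre is the work of Neeb and Wagemann \cite{NWa08}, following
Haddi and Zusmanovich, and the term $\nabla C\tau$ in \eqref{eq:omega} reflects
their coupled cocycles.

The main new point is the passage to arbitrary topological extensions. For
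locally compact groups such questions go back to Moore \cite{Mo68}; see also
\cite{Mi71} on continuous Steinberg symbols, and \cite{Vi13} on Schur
multipliers of simple Lie groups as topological groups. Since $E$ does not come
with a Lie algebra, the Recognition Theorem of \cite{Ne02b} used in \cite{JW13}
is not available. We show instead that the local group law of any central
extension is determined by the commutators of lifts of the commuting pairs
$e^{\xi},e^{f\xi}$ with $f\in C_c^\infty(M)$. This is done by bending polygons
in $K$ along their diagonals. Such flows come from \cite{Go86,KM96}, and
infinitesimal transitivity of twist flows was used for compact groups in
\cite{PX02}. The commutators in question are additive in $f$, which is enough
to differentiate the group law and obtain a Lie algebra cocycle.

\section{Universality of the Cocycle for Perfect Fibres}\label{sec:algebra}

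From now on $\fk$ is perfect, unless stated otherwise. We use freely that
smooth fibre preserving maps which respect zero sections induce smooth maps on
compactly supported sections \cite{Gl13}, and that compact sets of such
sections have a common compact support.

A \emph{step} of a space of compactly supported sections is the subspace of
sections supported in a given compact set. A map is \emph{stepwise continuous}
if it is continuous on each step. We prove Proposition \ref{prop:algebra} for
all stepwise continuous cocycles $\psi$, since this is what we will need later.
The first lemma is a direct limit property of the kind studied in \cite{Gl07}.

\begin{lemma}\label{lem:steps}
 A homomorphism $\phi$ from $G$ to a topological group is continuous if
 $\zeta\mapsto\phi(e^\zeta)$ is stepwise continuous. Likewise, a stepwise
 continuous homomorphism on the additive group of compactly supported sections
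 of a vector bundle is continuous.
\end{lemma}

\begin{proof}
 Let $(\lambda_k)_{k\ge1}$ be a locally finite partition of unity with compact
 supports. Given an identity neighbourhood $O_0$ in the target, choose identity
 neighbourhoods $O_k$ with $O_k^2\se O_{k-1}$, so that $O_1\cdots O_k\se O_0$.
 In the step belonging to $\supp\lambda_k$, choose an absolutely convex zero
 neighbourhood $V_k$ with $\phi(\exp V_k)\se O_k$. The set
 $V=\{\zeta:\lambda_k\zeta\in V_k\text{ for all }k\}$ is absolutely convex and
 meets each step in a zero neighbourhood, so it is a zero neighbourhood. For
 $\zeta\in V$, the finite product $e^\zeta=\prod_ke^{\lambda_k\zeta}$ is mapped
 into $O_0$. The additive case has the same proof.
\end{proof}

\begin{lemma}\label{lem:complete}
 The space $\fz$ is Hausdorff and complete.
\end{lemma}

\begin{proof}
 Put $\mathcal W=W(\fK)$. As $\Omega^1_c(M,\mathcal W)$ is complemented in
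 $\Omega^1_c(M,B(\fK))$, it suffices to treat the cokernel of
 $\nabla\colon\Gamma_c(\mathcal W)\to\Omega^1_c(M,\mathcal W)$. Take a
 partition of unity $(\lambda_i)$ subordinate to a locally finite cover by
 relatively compact coordinate balls $U_i$ with centres $m_i$.

 If $M$ is not compact, it is exhausted by compact sets whose complements have
 no relatively compact component. We can therefore join the $m_i$ to infinity
 by proper rays such that each compact set meets only finitely many of them.
 For $m\in U_i$, let $I_i\alpha(m)$ be the integral of the $1$-form $\alpha$
 from infinity to $m_i$ and then radially to $m$, the integrand being parallel
 transported to $m$. Then $I=\sum_i\lambda_iI_i$ maps each step continuously
 into a step, and $I\nabla=\op{id}$. The image of $\nabla$ is thus
 complemented.

 If $M$ is compact, we start all paths at a point $m_0$ instead. Then $I$ is a
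 left inverse of $\nabla$ on the sections vanishing at $m_0$. These form a
 closed subspace of finite codimension. Hence $\nabla$ has closed image, and
 its cokernel is a Fr\'echet space.
\end{proof}

Let $\fp:=\Omega^1_c(M,B(\fK))\oplus\Gamma_c(\Lambda^2\fK)$, and define a
continuous alternating map $u=(u_1,u_2)\colon\fg\times\fg\to\fp$ by
\[
 u(\xi,\eta):=\big(\tfrac12\kappa(\xi,\nabla\eta)
 -\tfrac12\kappa(\eta,\nabla\xi),\ \xi\wedge\eta\big).
\]
Its values span $\fp$, since for $f\in C^\infty(M)$ we have
\begin{equation}\label{eq:symbol}
 u(\xi,f\eta)-u(f\xi,\eta)=(df\otimes\kappa(\xi,\eta),0).
\end{equation}

\begin{lemma}\label{lem:factor}
 Every stepwise continuous cocycle $\psi$ with values in a Hausdorff
 topological vector space $X$ is the composition of $u$ with a unique
 continuous linear map $\fp\to X$.
\end{lemma}

\begin{proof}
 Call a bilinear map $b\colon\fg\times\fg\to X$ \emph{balanced} if
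 $b(f\xi,\eta)=b(\xi,f\eta)$ for all $f\in C^\infty(M)$. It then induces a
 linear map on $\fg\otimes_{C^\infty(M)}\fg=\Gamma_c(\fK\otimes\fK)$. On each
 step we can write $v=\sum_j\ell_j(v)\otimes e_j$ with finitely many bundle
 maps $\ell_j$ and fixed $e_j\in\fg$. By Lemma \ref{lem:steps}, the induced map
 is therefore continuous if $b$ is stepwise continuous. Since the bracket
 $\fK\otimes\fK\to\fK$ is onto, we also see that $\fg$ is perfect.

 For $f\in C^\infty(M)$, consider the symmetric form
 $\beta_f(\xi,\eta):=\psi(\xi,f\eta)-\psi(f\xi,\eta)$. The cocycle identity for
 $\xi,\eta,f\zeta$ gives
 \[
  \beta_f([\xi,\eta],\zeta)=-\sum_{\rm cyc}\psi(f[\xi,\eta],\zeta).
 \]
 The right hand side is cyclically symmetric, so $\beta_f$ is invariant. It is
 also balanced, because $\fg$ is perfect and
 $\beta_f(f'[\xi,\eta],\zeta)=\beta_f(\xi,f'[\eta,\zeta])
 =\beta_f([\xi,\eta],f'\zeta)$. We may thus view $\beta_f$ as a continuous
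 linear map on $\Gamma_c(B(\fK))$. From its definition,
 \[
  \beta_{ff'}(v)=\beta_f(f'v)+\beta_{f'}(fv),
 \]
 and $f\mapsto\beta_f(v)$ is continuous on $C^\infty(M)$ for each $v$.

 Let $x=(x_1,\dots,x_d)\colon M\to\R^d$ be a closed embedding. Then
 \[
  \beta_{F\circ x}(v)=\sum_i\beta_{x_i}\big((\partial_iF\circ x)\,v\big)
 \]
 holds for polynomials $F$, and by density for all $F\in C^\infty(\R^d)$. Let
 $Y_i$ be the orthogonal projection to $TM$ of the $i$-th coordinate field, and
 set $\varphi_1(\alpha):=\sum_i\beta_{x_i}(\alpha(Y_i))$. Each $f$ has an
 extension $F$ whose normal derivatives vanish along $M$, so
 $\beta_f(v)=\varphi_1(df\otimes v)$. By \eqref{eq:symbol}, the alternating map
 $\psi-\varphi_1\circ u_1$ is balanced. It thus equals $\varphi_2\circ u_2$ for
 a continuous linear map $\varphi_2$. Uniqueness holds because the values of
 $u$ span $\fp$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:algebra}]
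 Define $\Delta\colon\Gamma_c(\Lambda^3\fK)\to\fp$ by
 $\Delta v=(-\frac12\nabla Cv,\partial_3v)$. The Leibniz rule and the
 invariance of $\kappa$ give
 \[
  \sum_{\rm cyc}\kappa([\xi,\eta],\nabla\zeta)
  =\nabla C(\xi\wedge\eta\wedge\zeta)
  =\tfrac12\sum_{\rm cyc}\kappa(\zeta,\nabla[\xi,\eta]),
 \]
 so that $\sum_{\rm cyc}u([\xi,\eta],\zeta)=\Delta(\xi\wedge\eta\wedge\zeta)$.
 A linear map on $\fp$ therefore yields a cocycle if and only if it vanishes on
 $\im\Delta$. The continuous open surjection
 \[
  \fp\to\fz\oplus\fg,\qquad
  (\alpha,y)\mapsto\big(([\alpha+\tfrac12\nabla C\tau y],\op{pr}y),\
  \partial_2y\big)
 \]
 sends $u(\xi,\eta)$ to $(\omega(\xi,\eta),[\xi,\eta])$. It kills $\Delta v$,
 because $v-\tau\partial_3v$ is a section of $\ker\partial_3$. Conversely, if it
 kills $(\alpha,y)$, then $y=\partial_3\tau y$ and
 $\alpha+\frac12\nabla C\tau y=-\frac12\nabla Cv$ for some
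 $v\in\Gamma_c(\ker\partial_3)$, whence $(\alpha,y)=\Delta(\tau y+v)$. Its
 kernel is thus $\im\Delta$.

 It follows that $\omega$ is a cocycle and that the brackets span $\wh\fg$, and
 Lemma \ref{lem:factor} gives \eqref{eq:factor}. The map
 $(z,\xi)\mapsto(\varphi(z)+\ell(\xi),\xi)$ is a morphism
 $\wh\fg\to X\oplus_\psi\fg$ over $\fg$, and it is the only one because
 $\wh\fg$ is perfect.
\end{proof}

\section{Discreteness of the Period Group}\label{sec:periods}

The real algebraic group $\Aut(\fk)$ has finitely many components, so the
structure group of $\fK$ reduces to a maximal compact subgroup $J$. We fix such
a reduction. We test periods against loops and proper lines, following
\cite{MN03,Ne04,NWo09,Ey14}. Two known results will be used.
\begin{enumerate}
 \item[(I)] If $\fk$ is semi-simple, then the cocycle
       $\int_{S^1}\kappa(\xi,d\eta)$ has a discrete period group
       $\Lambda\se B(\fk)$ on $C^\infty(S^1,K)_0$ (\cite{MN03}; see also the
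       theorem in the introduction of \cite{NWo09}).
 \item[(II)] The period homomorphism $\pi_2(G)\to\fz$ is natural and depends
       only on the class of the cocycle. If $\fz$ is sequentially complete and
       $\Pi_\omega$ is discrete, then $\fz\oplus_\omega\fg$ integrates to a
       central extension of Lie groups $\fz/\Pi_\omega\to\wh G\to\wt G$ of the
       universal cover $\wt G$. Its connecting map
       $\pi_2(\wt G)\to\pi_1(\fz/\Pi_\omega)=\Pi_\omega$ is the period
       homomorphism up to sign \cite[\S5, Prop.~5.11, Th.~7.9]{Ne02a}.
\end{enumerate}

\begin{proposition}\label{prop:discrete}
 The group $\Pi_\omega$ is discrete.
\end{proposition}

\begin{proof}
 We may take $K$ connected and simply connected, since this replaces $G$ by a
 covering group.

 We first reduce to semi-simple fibres. A completely reducible group of
 automorphisms, such as $J$, preserves a Levi subalgebra \cite{Mos56}, and the
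 radical of a perfect Lie algebra is nilpotent. Hence
 $\cK=\mathcal R\rtimes\mathcal S$, where $\mathcal S$ has semi-simple fibres
 and $\exp\colon L(\mathcal R)\to\mathcal R$ is a diffeomorphism. Let
 $i\colon\mathcal S\to\cK$ and $j\colon\cK\to\mathcal S$ be the inclusion and
 the projection, and let $\omega_{\mathcal S}$ be the cocycle \eqref{eq:omega}
 for $\mathcal S$. By Proposition \ref{prop:algebra}, there are continuous
 linear maps $\varphi,\varphi'$ with
 $[i^*\omega]=[\varphi\circ\omega_{\mathcal S}]$ and
 $[j^*\omega_{\mathcal S}]=[\varphi'\circ\omega]$. Uniqueness gives
 $\varphi'\varphi=\op{id}$, so $\varphi$ is a topological embedding. The
 homotopy $e^{\zeta}s\mapsto e^{t\zeta}s$ retracts $G$ onto
 $\Gamma_c(\mathcal S)_0$, so
 $\Pi_\omega=\varphi(\Pi_{\omega_{\mathcal S}})$. We may thus assume that $\fk$
 is semi-simple.

 The structure group reduces to $J_0$ on a finite connected cover of $M$.
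 Pull-back to this cover is continuous on $\fz$ and sends periods to periods.
 It is injective, since a primitive can be averaged over the sheets. We may
 thus assume that the structure group is $J_0$. As all derivations of $\fk$ are
 inner, we then have $B(\fK)=M\times B(\fk)$ with the trivial connection.

 Let $[\alpha]\in\Pi_\omega$. We claim that $\int_\gamma\alpha\in\Lambda$ if
 $\gamma$ is a smooth loop or a smooth proper map $\R\to M$. Indeed,
 $\gamma^*\cK$ is trivial, and $\gamma^*\nabla$ differs from $d$ by an inner
 derivation, which changes the cocycle by a coboundary. This settles loops. For
 lines, a sphere in $C_c^\infty(\R,K)$ is supported in a bounded interval,
 which we close up to a circle. By reparametrisation, the claim extends to
 piecewise smooth curves.

 Choose a complete Riemannian metric on $M$, a point $m_0$, and a norm on
 $B(\fk)$ in which the non-zero elements of $\Lambda$ have length greater than
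 $2$. The seminorm $\|\alpha\|=\sup_me^{\op{dist}(m_0,m)}|\alpha_m|$ is
 continuous on $\Omega_c^1(M,B(\fk))$. It suffices to show that
 $[\alpha]\in\Pi_\omega$ and $\|\alpha\|<1$ imply $[\alpha]=0$.

 The map $m\mapsto\int_{m_0}^m\alpha$ into $B(\fk)/\Lambda$ is well defined and
 smooth, with derivative $\alpha$. Integration along minimising geodesics shows
 that its values lie in the image of the open unit ball, which embeds in
 $B(\fk)/\Lambda$. So $\alpha=df$ with $|f|<1$, and we are done if $M$ is
 compact. Otherwise, $f$ is eventually constant along each minimising ray from
 $m_0$. Two rays form a proper line, so these constants differ by elements of
 $\Lambda$ and hence have a common value $v$. If $m_k\to\infty$, then
 minimising geodesics from $m_0$ to $m_k$ subconverge to a ray. As $f$ is
 locally constant outside a ball around $m_0$, we get $f(m_k)=v$ for infinitely
 many $k$. Thus $f-v$ has compact support, and $[\alpha]=0$.
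\end{proof}

Now (II) provides the connected Lie group $\wh G$, which is simply connected by
the exact homotopy sequence. An element of $Z:=\ker(\wh G\to G)$ acts trivially
on $\wh\fg/\fz$. It therefore fixes all brackets, acts trivially on $\wh\fg$,
and is central in $\wh G$. The open subgroup $\fz/\Pi_\omega$ of $Z$ is
divisible with quotient $\pi_1(G)$, so it is a direct factor. This establishes
\eqref{eq:extension}.

We write $\exp$ also for the quotient map $\fz\to\fz/\Pi_\omega$. Note that
$\wh G$ is locally exponential. Indeed, let $\sigma_0$ be a smooth local section
with $\sigma_0(1)=1$, and let $(a(t,\xi),\xi)\in\wh\fg$ be the left logarithmic
derivative of $t\mapsto\sigma_0(e^{t\xi})$. Near $0$, the exponential function
is then the local diffeomorphism
$(z,\xi)\mapsto\sigma_0(e^\xi)\exp\big(z-\int_0^1a(t,\xi)\,dt\big)$.

\section{Rigidity of Polygons}\label{sec:polygons}

In this section we assume that
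\begin{equation}\label{eq:closed}
 \text{$K$ is connected and simply connected,\quad $\fk$ is perfect,\quad
 $H_2(\fk)=0$.}
\end{equation}
Fix a $J$-invariant Euclidean norm on $\fk$, and let $\log$ be the inverse of
$\exp$ on an open ball around $0$ on which $\exp$ is a diffeomorphism. Choose
$U=\exp\{|x|<r\}$ so small that $\log(p^{-1}q)$ is defined for all $p,q$ in the
compact set $\overline U$. We write ${}^ga=gag^{-1}$ and
$T_x=\int_0^1e^{t\ad x}dt$. The operator $T_x$ is invertible for $|x|<r$, and
$\Ad(e^x)-1=\ad x\circ T_x$.

We study $\fk^*$-valued functions $\theta$ on subsets of $U$ that satisfy
\begin{equation}\label{eq:flex}
 \langle\theta(q)-\theta(p),\log(p^{-1}q)\rangle=0\quad\text{for all }p,q.
\end{equation}
The functions $\theta(p)=\mu\circ\Ad(p)+\nu$ with $\mu,\nu\in\fk^*$ are
solutions, which we call \emph{trivial}.

\begin{lemma}\label{lem:killing}
 Every smooth solution of \eqref{eq:flex} on $U$ is trivial.
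\end{lemma}

\begin{proof}
 We prolong the equation as one does for Killing fields. Let $D_x$ be the left
 invariant vector field of $x\in\fk$, and put
 $b(x,y)=\langle D_x\theta,y\rangle$. Taking $q=pe^{tx}$ shows that $b(x,x)=0$,
 so $b$ is a function $U\to\Lambda^2\fk^*$. We have
 $D_zb(x,y)-D_xb(z,y)=b([z,x],y)$, and the three cyclic versions of this
 identity give
 \[
  2D_zb(x,y)=b([z,x],y)-b([x,y],z)+b([y,z],x).
 \]
 Let $d$, $L_z$ and $i_z$ be the Chevalley--Eilenberg differential, the
 coadjoint action and the contraction on $\Lambda^\bullet\fk^*$. They commute
 with the $D_x$. With $\Omega:=db$, the last equation reads
 \begin{equation}\label{eq:prolong}
  D_zb=-L_zb+\tfrac12i_z\Omega .
 \end{equation}
 Applying $d$ gives $D_z\Omega=-\frac12L_z\Omega$. The relation
 $[D_y,D_z]\Omega=D_{[y,z]}\Omega$ thus becomes
 $-\frac14L_{[y,z]}\Omega=-\frac12L_{[y,z]}\Omega$. As $\fk$ is perfect,
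 $\Omega$ is invariant, and hence constant. Using $[L_y,i_z]=i_{[y,z]}$, the
 relation $[D_y,D_z]b=D_{[y,z]}b$ now becomes
 \[
  -L_{[y,z]}b+i_{[y,z]}\Omega=-L_{[y,z]}b+\tfrac12i_{[y,z]}\Omega .
 \]
 Hence $\Omega=0$. Since $H_2(\fk)=0$, the value of $b$ at $1$ is
 $\mu([\cdot,\cdot])$ for some $\mu\in\fk^*$. After subtracting $\mu\circ\Ad$
 from $\theta$, this value is zero. Then $b=0$ by the linear equation
 \eqref{eq:prolong}, so $\theta$ is constant.
\end{proof}

\begin{lemma}\label{lem:finite}
 There is a finite set $\Sigma\se U$ such that
 \begin{enumerate}
  \item[\rm(i)] for each $p\in U$, the vectors $\log(q^{-1}p)$ with
        $q\in\Sigma$ span $\fk$;
  \item[\rm(ii)] every solution of \eqref{eq:flex} on $\Sigma$ is trivial.
 \end{enumerate}
\end{lemma}

\begin{proof}
 For each $p\in\overline U$ the map $q\mapsto\log(q^{-1}p)$ is open, and
 spanning is an open condition on $p$. By compactness, some finite set
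 satisfies (i). Among all such sets, choose $\Sigma$ so that its space of
 solutions has minimal dimension. For finite $\Sigma'$ with
 $\Sigma\se\Sigma'\se U$, restriction of solutions to $\Sigma$ is injective by
 (i), and so bijective by minimality. Every solution $\theta$ on $\Sigma$
 therefore extends to a solution on $U$. The extension is determined by the
 linear equations
 $\langle\theta(p),\log(q^{-1}p)\rangle=\langle\theta(q),\log(q^{-1}p)\rangle$,
 $q\in\Sigma$. It is smooth by (i) and Cramer's rule, and hence trivial.
\end{proof}

A \emph{polygon} is a sequence $P=(p_0,\dots,p_n)$ in $U$ with $p_0=p_n=1$.
Vertices may be repeated. Conjugating its edges defines a map
\begin{equation}\label{eq:word}
 w_P\colon K^n\to K,\qquad
 w_P(z)=\prod_{k=1}^nz_k\,p_{k-1}^{-1}p_k\,z_k^{-1},
\end{equation}
with $w_P(1)=1$. For $0\le i<j\le n$ and $z$ near $1$, let $x_{ij}(z)$ be the
logarithm of the product of the factors with $i<k\le j$. \emph{Bending} along
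the diagonal $(i,j)$ by $t\in\R$ replaces $z_k$ by $e^{-tx_{ij}(z)}z_k$ for
$i<k\le j$, and keeps the other entries. It conjugates $e^{x_{ij}(z)}$ by an
element commuting with it, and so preserves $w_P$. Its velocity at $z=1$ is
$-V_{ij}$, where $V_{ij}\in\fk^n$ has the entry $\log(p_i^{-1}p_j)$ in the
places $i<k\le j$ and $0$ elsewhere.

\begin{lemma}\label{lem:span}
 If the vertices of $P$ include $\Sigma$, then the differential $dw_P$ at $1$
 is surjective, and its kernel is spanned by the $V_{ij}$.
\end{lemma}

\begin{proof}
 We have $dw_P(\zeta)=\sum_k(\Ad(p_{k-1})-\Ad(p_k))\zeta_k$. If $\mu\in\fk^*$
 annihilates the image, then $\mu\circ\Ad(p_k)=\mu$, and thus
 $\mu\circ\ad(\log p_k)=0$, for all $k$. The $\log p_k$ span $\fk$ by (i), and
 $\fk$ is perfect, so $\mu=0$.

 Suppose that $(\alpha_1,\dots,\alpha_n)\in(\fk^*)^n$ annihilates all $V_{ij}$,
 and put $\theta_j=\sum_{k\le j}\alpha_k$. Then
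 $\langle\theta_j-\theta_i,\log(p_i^{-1}p_j)\rangle=0$ for all $i,j$. Select one
 index for each point of $\Sigma$. By (ii), there are $\mu,\nu$ with
 $\theta_j=\mu\circ\Ad(p_j)+\nu$ for the selected indices. By (i), this then
 holds for all indices. Hence $(\alpha_k)_k=-\mu\circ dw_P$, which annihilates
 $\ker dw_P$.
\end{proof}

We now do this in all fibres at once. The principal $J$-bundle underlying $\cK$
has a finite trivialising cover by open sets $O_l$, which need not be connected
\cite[Ch.~I]{GHV72}. Choose smooth functions $\lambda_l\colon M\to[0,1]$
supported in $O_l$ such that the sets $\{\lambda_l=1\}$ cover $M$. In the
trivialisations over the $O_l$, the expressions $\exp(\lambda_l\log q)$ with
$q\in\Sigma$ define finitely many global sections. We arrange them in a
sequence
\[
 P=(p_0,\dots,p_n),\qquad p_k=e^{\pi_k},\quad \pi_k\in\Gamma(\fK),\quad
 |\pi_k|<r,\quad \pi_0=\pi_n=0,
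\]
which is fixed from now on. Lemma \ref{lem:span} applies to $P$ in every fibre.
The $\pi_k$ need not have compact support.

We use the inverse function theorem in the following form. A fibre preserving
map that sends a section to a section, and is a local diffeomorphism along it,
restricts to a diffeomorphism between neighbourhoods of these sections. Apply
this to $w_P\circ\exp$ on a complement of $\ker dw_P$ in $\fK^n$. (All products
of bundles are taken over $M$.) We obtain a smooth fibre preserving map $s$
from a neighbourhood of the unit section of $\cK$ to $\cK^n$ with
\[
 w_P(s(a))=a,\qquad s(1)=1.
\]
It sends compactly supported sections to exponentials of such, and so into
$G^n$. For $g\in\cK$ near the unit section, let $Q(g)$ be the polygon with $2n$
edges that runs first through ${}^gP$ and then through $P$. We number its
diagonals $1,\dots,e$.

\begin{proposition}\label{prop:bending}
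 There are a neighbourhood $\mathcal N$ of the unit section of $\cK$ and smooth
 functions $f_1,\dots,f_e\colon\mathcal N^3\to\R$ with $f_j(g,1,1)=0$, such that
 bending successively along the diagonals of $Q(g)$ by the amounts $f_j(g,a,b)$
 transforms
 \begin{equation}\label{eq:ends}
  \big(1,\,s({}^ga\cdot b)\big)\quad\text{into}\quad\big({}^gs(a),\,s(b)\big).
 \end{equation}
 The logarithm $\xi_j(g,a,b)\in\fK$ used in the $j$-th bending depends smoothly
 on $(g,a,b)$.
\end{proposition}

\begin{proof}
 Let $b_t(g,z)$ be the result of bending $z\in\cK^{2n}$ successively by
 $t_1,\dots,t_e$. This is defined and smooth for $(g,z,t)$ near $(1,1,0)$. By
 Lemma \ref{lem:span}, the bundle map $t\mapsto\sum_jt_jV_j$ on $M\times\R^e$
 has image $\ker dw_{Q(1)}$, and so has constant rank. Let $\mathcal T$ be a
 complement of its kernel. By the same lemma,
 \[
  Y=\{(g,z,z'):w_{Q(g)}(z)=w_{Q(g)}(z')\}
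 \]
 is a submanifold near the unit section. Consider the map
 $(g,z,t)\mapsto(g,z,b_t(g,z))$ from a neighbourhood of $(1,1,0)$ in
 $\cK\times\cK^{2n}\times\mathcal T$ to $Y$. Its fibre derivative along this
 section is
 $(\gamma,\zeta,t)\mapsto(\gamma,\zeta,\zeta-\sum_jt_jV_j)$, which is bijective
 onto the vertical tangent space of $Y$. Inverting the map gives $t$ as a smooth
 function of $(g,z,z')\in Y$ near the unit section, and $t=0$ if $z=z'$. Both
 points in \eqref{eq:ends} are mapped to ${}^ga\cdot b$ by $w_{Q(g)}$, and they
 coincide if $a=b=1$. Inserting them for $z$ and $z'$ yields the $f_j$.
\end{proof}

We may take $\mathcal N=\exp\{|x|<\rho\}$ for a positive continuous function
$\rho\le r$ on $M$. Then $\fn:=\{\xi\in\fg:|\xi|<\rho\}$ is open and convex,
and $N:=\exp\fn$ is an open identity neighbourhood in $G$. For $g,a,b\in N$ we
obtain $\xi_j(g,a,b)\in\Gamma(\fK)$ and $f_j(g,a,b)\in C_c^\infty(M)$, the
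latter supported in $\supp a\cup\supp b$.

\section{Universality among Topological Extensions}\label{sec:groups}

We keep the assumption \eqref{eq:closed} until the proof of Theorem
\ref{thm:main}. Let $A\to E\to G$ be a topological central extension. We use
additive notation for calculations inside $A$. The group $G$ acts on $E$ by
conjugation with lifts, and the commutator
$c(g,h):=\wt g\,\wt h\,\wt g^{-1}\wt h^{-1}\in E$ does not depend on the lifts
$\wt g,\wt h$. Since $E\to G$ is open, the action and $c$ are continuous. For an
extension of Lie groups, they are smooth. We have
\begin{equation}\label{eq:crossed}
 c(g,hh')=c(g,h)\cdot{}^hc(g,h'),\qquad c(gg',h)={}^gc(g',h)\cdot c(g,h).
\end{equation}
In particular, $c(g,\cdot)$ is a homomorphism from the centraliser of $g$ to
$A$.

For $\lambda\in C_c^\infty(M,[0,1])$, let $P^\lambda$ be the polygon with the
vertices $e^{\lambda\pi_k}\in G$. For $z\in G^n$ we can evaluate the word
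\eqref{eq:word} on lifts to $E$, lifting the two end points to $1$. The result
is
\begin{equation}\label{eq:lifted}
 \wt w_{P^\lambda}(z)
 =\prod_{k=1}^{n-1}{}^{z_k}c\big(e^{\lambda\pi_k},z_k^{-1}z_{k+1}\big),
\end{equation}
which does not depend on the lifts.

\begin{lemma}\label{lem:local}
 If $g\in G$ and $\zeta\in\fg$ have disjoint supports, then $c(g,e^\zeta)=1$.
\end{lemma}

\begin{proof}
 Choose $\lambda$ supported away from $\supp g$, with $\lambda=1$ on
 $\supp\zeta$. For large $m$ we have
 $e^{\zeta/m}=w_{P^\lambda}(s(e^{\zeta/m}))$. By \eqref{eq:lifted}, this element
 lies in the commutator subgroup of the centraliser of $g$, on which
 $c(g,\cdot)$ is trivial.
\end{proof}

For $\xi\in\Gamma(\fK)$ of arbitrary support and $h\in G$, we can therefore
define $c(e^\xi,h):=c(e^{\lambda\xi},h)$, where $\lambda=1$ on a sufficiently
large compact set. If $h=e^\zeta$, then $e^{\lambda\xi}$ may be replaced by any
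element of $G$ that agrees with $e^\xi$ near $\supp\zeta$. The first identity
in \eqref{eq:crossed} remains valid. Formula \eqref{eq:lifted} now defines
$\wt w_P(z)$, and we put
\[
 \sigma(a):=\wt w_P(s(a)).
\]
This is a local section of $E\to G$ with $\sigma(1)=1$, whose values are
products of commutators.

To check smoothness, we use the following observation.
\begin{enumerate}
 \item[$(*)$] A continuous map $k$ from a locally convex space to a Lie group
       is smooth if all directional derivatives exist and $k^{-1}dk$ is a
       smooth function of point and direction.
\end{enumerate}
Indeed, $dk=k\cdot(k^{-1}dk)$ is then of class $C^m$ whenever $k$ is.

\begin{lemma}\label{lem:section}
 The section $\sigma$ is continuous. It is smooth if $E$ is a central extension
 of Lie groups.
\end{lemma}

\begin{proof}
 It suffices to prove the same for $h\mapsto c(p,h)$, where $p=e^\xi$ and
 $\xi\in\Gamma(\fK)$. By \eqref{eq:crossed}, $h\mapsto(c(p,h),h)$ is a
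 homomorphism $G\to E\rtimes G$. On each step, $k(\zeta):=c(p,e^\zeta)$ is
 computed with a fixed cut-off, so Lemma \ref{lem:steps} gives continuity.

 In the Lie case, $k$ is smooth on each step, so all its directional
 derivatives exist. They are given by
 $k(\zeta)^{-1}dk(\zeta)\eta=\Ad(e^\zeta)\,\ell(T_{-\zeta}\eta)$. Here
 $\ell(\eta):=\Ad(e^{\lambda\xi})\wt\eta-\wt\eta$ for a lift $\wt\eta\in L(E)$
 of $\eta$ and $\lambda=1$ near $\supp\eta$. The linear map $\ell=dk(0)$ is
 stepwise continuous, hence continuous. So $k$ is smooth by $(*)$, and
 $c(p,\cdot)$ is smooth by \eqref{eq:crossed}.
\end{proof}

For $\xi\in\Gamma(\fK)$ and $\eta\in\fg$ with $[\xi,\eta]=0$, we define the
\emph{symbol}
\[
 \{\xi,\eta\}:=c(e^\xi,e^\eta)\in A .
\]
It is continuous when $\xi$ varies in the $C^\infty$-topology and $\eta$ in a
step. The map $f\mapsto\{\xi,f\xi\}$ is additive on $C_c^\infty(M)$, and
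$\{m\xi,\eta\}=m\{\xi,\eta\}=\{\xi,m\eta\}$ for integers $m$. For $\xi\in\fg$
we have $\{\xi,t\xi\}=0$ if $t$ is rational, since both exponentials are then
powers of one element. As $A$ is Hausdorff, this holds for all $t\in\R$.

\begin{proposition}\label{prop:law}
 For $g,a,b\in N$, with $\xi_j=\xi_j(g,a,b)$ and $f_j=f_j(g,a,b)$, we have
 \begin{equation}\label{eq:law}
  {}^g\sigma(a)\;\sigma(b)\;\sigma({}^ga\cdot b)^{-1}
  =\sum_{j=1}^e\{\xi_j,f_j\xi_j\}.
 \end{equation}
\end{proposition}

\begin{proof}
 Let $L$ be the union of the supports of $g,a,b$. Replace $P$ by $P^\lambda$,
 where $\lambda=1$ on a large compact neighbourhood of $L$. This does not
 change the values of $\sigma$ in \eqref{eq:law}, and the vertices of
 $Q=Q(g)$ now lie in $G$. The lifted word $\wt w_Q$ takes the values
 $\sigma({}^ga\cdot b)$ and ${}^g\sigma(a)\sigma(b)$ at the two points in
 \eqref{eq:ends}.

 The bendings by $f_1,\dots,f_e$ still lead from the first point to the second.
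 Indeed, nothing has changed near $L$, and outside $L$ all entries equal $1$
 and all $f_j$ vanish. The $j$-th bending conjugates a partial product, which
 is a lift of $e^{\xi_j'}$, by $e^{-f_j\xi_j}$. Here $\xi_j'\in\fg$ agrees with
 $\xi_j$ near $L$. It therefore multiplies $\wt w_Q$ by the central element
 $c(e^{-f_j\xi_j},e^{\xi_j'})=\{\xi_j,f_j\xi_j\}$.
\end{proof}

The $\xi_j$ and $f_j$ do not depend on $E$. It remains to determine the
symbols, which we do by differentiating \eqref{eq:law}.

\begin{proposition}\label{prop:symbols}
 There is a continuous homomorphism $\chi\colon\fz\to A$ with
 $\{\xi,\eta\}=\chi(\omega(\xi,\eta))$ for all commuting $\xi,\eta\in\fg$.
\end{proposition}

\begin{proof}
 Let $X$ be the group of continuous homomorphisms $\R\to A$, with the
 compact-open topology. The scalar multiplication $(t'\cdot x)(t)=x(t't)$ makes
 it a Hausdorff topological vector space, which need not be locally convex. We
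 construct a stepwise continuous cocycle $\psi\colon\fg\times\fg\to X$ with
 \begin{equation}\label{eq:psisymbol}
  \psi(\xi,\eta)(t)=\{\xi,t\eta\}\qquad\text{whenever }[\xi,\eta]=0 .
 \end{equation}
 Section \ref{sec:algebra} then yields $\varphi$ as in \eqref{eq:factor}, and we
 take $\chi(z):=\varphi(z)(1)$.

 \emph{The first derivative.} Put
 $F(g,a):={}^g\sigma(a)\,\sigma({}^ga)^{-1}\in A$. Let $g\in N$, $\eta\in\fg$
 and $t\in\R$. Since $f_j(g,1,1)=0$, the functions $mf_j(g,e^{t\eta/m},1)$
 converge within a step, as the integer $m$ tends to infinity, to
 $t\dot f_j(g,\eta)$, where
 $\dot f_j(g,\eta):=\frac{d}{dt}\big|_{t=0}f_j(g,e^{t\eta},1)$. Apply
 \eqref{eq:law} with $b=1$ and move the factor $m$ inside the symbols. This
 shows that the following limit exists:
 \[
  \Theta(g,\eta)(t):=\lim_{m\to\infty}mF(g,e^{t\eta/m})
  =\sum_j\big\{\xi_j(g,1,1),\ t\dot f_j(g,\eta)\,\xi_j(g,1,1)\big\}.
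 \]
 The right hand side shows that $\Theta$ is a stepwise continuous map
 $N\times\fg\to X$ which is linear in $\eta$. From
 $F(gh,a)=F(g,{}^ha)+F(h,a)$ we obtain
 \begin{equation}\label{eq:Theta}
  \Theta(gh,\eta)=\Theta(g,\Ad(h)\eta)+\Theta(h,\eta)
  \qquad\text{for }g,h,gh\in N.
 \end{equation}
 If $\Ad(g)\eta=\eta$, then $F(g,e^{t\eta/m})=c(g,e^{t\eta/m})$, so that
 $\Theta(g,\eta)(t)=c(g,e^{t\eta})$.

 \emph{The second derivative.} For $\xi\in\fn$, define
 $\psi(\xi,\eta):=\Theta(e^\xi,T_\xi^{-1}\eta)$. With
 $S=\sum_{k=0}^{m-1}e^{(k/m)\ad\xi}$, equation \eqref{eq:Theta} gives
 $\Theta(e^\xi,\eta)=\Theta(e^{\xi/m},S\eta)$. Since $mT_\xi=T_{\xi/m}S$, it
 follows that
 \[
  \psi(\xi,\eta)=m\,\psi(\xi/m,\eta).
 \]
 This formula extends $\psi$ to a stepwise continuous map on $\fg\times\fg$,
 linear in $\eta$. It satisfies \eqref{eq:psisymbol}, and in particular
 $\psi(\xi,\xi)=0$.

 Let $\xi,\xi'\in\fg$. For large $m$, put
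 \[
  \zeta_m:=m\log(e^{\xi/m}e^{\xi'/m})
  =\xi+\xi'+\tfrac1{2m}[\xi,\xi']+O(m^{-2}),
 \]
 the expansion being valid within a step. Equation \eqref{eq:Theta} for
 $g=e^{\xi/m}$ and $h=e^{\xi'/m}$, multiplied by $m$, reads
 \begin{equation}\label{eq:bch}
  \psi(\zeta_m,T_{\zeta_m/m}\eta)
  =\psi(\xi,T_{\xi/m}e^{\ad\xi'/m}\eta)+\psi(\xi',T_{\xi'/m}\eta).
 \end{equation}
 In the limit we get $\psi(\xi+\xi',\eta)=\psi(\xi,\eta)+\psi(\xi',\eta)$. By
 stepwise continuity, $\psi$ is bilinear, and hence alternating. Now subtract
 this limit from \eqref{eq:bch}, multiply by $m$, and use bilinearity to move
 differences and the factor $m$ into the arguments. As $m\to\infty$, we obtain
 \begin{multline*}
  \tfrac12\psi([\xi,\xi'],\eta)+\tfrac12\psi(\xi+\xi',[\xi+\xi',\eta])\\
  =\tfrac12\psi(\xi,[\xi,\eta])+\psi(\xi,[\xi',\eta])
  +\tfrac12\psi(\xi',[\xi',\eta]).
 \end{multline*}
 This simplifies to
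 $\psi([\xi,\xi'],\eta)=\psi(\xi,[\xi',\eta])-\psi(\xi',[\xi,\eta])$, which is
 the cocycle identity.
\end{proof}

Since $H_2(\fk)=0$, polarisation shows that $\fz$ is spanned by the elements
\begin{equation}\label{eq:generators}
 \omega(\xi,f\xi)=\tfrac12[df\otimes\kappa(\xi,\xi)],\qquad
 \xi\in\fg,\ f\in C_c^\infty(M).
\end{equation}
As $f$ can be rescaled, they generate $\fz$ as a group.

\begin{lemma}\label{lem:lie}
 If $E$ is a central extension of Lie groups, then $\chi\colon\fz\to E$ is
 smooth. For $E=\wh G$ we have $\chi=\exp$.
\end{lemma}

\begin{proof}
 Let $[\xi,\eta]_\fe$ denote the bracket of lifts of $\xi,\eta$ to
 $\fe=L(E)$. This is a continuous cocycle with values in the vector space
 $\fe$. By Proposition \ref{prop:algebra}, there is a continuous linear map
 $\varphi\colon\fz\to\fe$ with $[\xi,\eta]_\fe=\varphi(\omega(\xi,\eta))$ for
 commuting $\xi,\eta$. For such a pair, the curve
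 $t\mapsto\Ad(e^{t\xi})\wt\eta$ has the constant derivative $[\xi,\eta]_\fe$.
 The smooth one-parameter group $t\mapsto\{\xi,t\eta\}$ therefore has the
 generator $\Ad(e^\xi)\wt\eta-\wt\eta=\varphi(\omega(\xi,\eta))$. By
 \eqref{eq:generators}, $t\mapsto\chi(tz)$ is smooth with generator
 $\varphi(z)$ for every $z\in\fz$. Thus $\chi^{-1}d\chi=\varphi$, and $(*)$
 applies. For $E=\wh G$ the map $\varphi$ is the inclusion, so $\chi=\exp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 The extension \eqref{eq:extension} was constructed in Section
 \ref{sec:periods}.

 Assume first that \eqref{eq:closed} holds. Let $\wh\sigma$ be the section
 $\sigma$ for the extension $\wh G$. With $\xi_j$ and $f_j$ evaluated at
 $(1,a,b)$, put
 \[
  \Phi(a,b):=\tfrac12\sum_j[df_j\otimes\kappa(\xi_j,\xi_j)].
 \]
 This is a continuous map $N\times N\to\fz$ with $\Phi(1,1)=0$. The $\xi_j$ may
 be cut off away from the supports of the $f_j$. So Propositions
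 \ref{prop:law} and \ref{prop:symbols} and Lemma \ref{lem:lie} give
 \[
  \sigma(a)\sigma(b)=\sigma(ab)\,\chi(\Phi(a,b)),\qquad
  \wh\sigma(a)\wh\sigma(b)=\wh\sigma(ab)\,\exp(\Phi(a,b)).
 \]
 Since $\wh\sigma$ is a smooth local section and $\Pi_\omega$ is discrete,
 $(a,z)\mapsto\wh\sigma(a)\exp z$ is a local diffeomorphism
 $G\times\fz\to\wh G$ at $(1,0)$. Hence
 \[
  \phi\big(\wh\sigma(a)\exp z\big):=\sigma(a)\chi(z)
 \]
 defines a local homomorphism near the identity of $\wh G$. As $\wh G$ is
 connected and simply connected, its germ extends to a homomorphism
 $\phi\colon\wh G\to E$, which lies over $G$. By Lemma \ref{lem:section},
 Proposition \ref{prop:symbols} and Lemma \ref{lem:lie}, it is continuous, and
 smooth in the Lie case. The elements $\wh\sigma(a)$ and $\exp z$ generate
 $\wh G$, and they are products of commutators by \eqref{eq:lifted} and
 \eqref{eq:generators}. Any two homomorphisms over $G$ agree on commutators, so
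 $\phi$ is unique.

 Now let $\fk$ be any perfect Lie algebra. Its universal central extension
 $\fk'=\Lambda^2\fk/\im\partial_3$ is perfect and has $H_2(\fk')=0$
 \cite[\S7.9]{We94}. The group $\Aut(\fk)$ acts on $\fk'$, and hence on the
 associated simply connected Lie group. We obtain a bundle $\cK'$ satisfying
 \eqref{eq:closed}, together with a morphism $\cK'\to\cK$. Mark the objects
 belonging to $\cK'$ with a prime. The composite $\wh{\fg'}\to\fg'\to\fg$ has a
 continuous linear section, and it is central because $\wh{\fg'}$ is perfect.
 It is universal, as one sees by pulling extensions of $\fg$ back to $\fg'$.
 Thus $\wh{\fg'}\cong\wh\fg$ over $\fg$. An isomorphism between the Lie
 algebras of connected, simply connected, locally exponential Lie groups
 integrates to the groups \cite[Th.~IV.1.19]{Ne06}, so $\wh{G'}\cong\wh G$ over
 $G$. Given $E$, the first case applied to the pull-back $E\times_GG'\to G'$
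 yields $\phi\colon\wh G\cong\wh{G'}\to E$ with the required regularity. It is
 unique because $\wh{G'}$ is perfect.

 Finally, suppose that $\fk$ is not perfect, and that $E\to G$ is universal in
 one of the two categories. Evaluation at a point of $M$ maps $\wt G$ onto the
 universal cover of $K_0$, so there is a non-zero smooth homomorphism
 $\wt G\to\R$. The morphism $E\to\wt G$ over $G$ is surjective, because its
 image contains an identity neighbourhood. Hence there is a non-zero morphism
 $E\to\R$. This gives two different morphisms from $E$ to the trivial extension
 $G\times\R$, a contradiction.
\end{proof}

\end{document}
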